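\documentclass[pra,amsmath,amssymb]{revtex4}

\begin{document}

\title{Quantum coherence of double-well BEC beyond two modes: a Bethe-ansatz approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tunnel splitting of an attractive Bose gas in a double well is obtained without the two-mode approximation. The atoms have a contact interaction and move on a segment with a short-range well at each end. For any particle number $N$, the two lowest levels are shown to correspond to two roots of a single equation. For large $N$ the dividing point, the tunneling exponent and the prefactor are derived explicitly, in terms of elliptic functions and one quadrature. The two-mode instanton action is recovered at weak coupling. At fixed coupling and large separation it overestimates the splitting by an exponentially large factor.
\end{abstract}
\maketitle

\section{Introduction}

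The tunneling of a whole condensate between two wells is a basic example of macroscopic quantum coherence. For sufficiently strong attraction the two lowest states are cat-like \cite{cat}, and their splitting sets the tunneling time. The splitting is usually computed by keeping one mode per well, which turns the gas into a large spin \cite{Milburn}. In this way Zhou, Zhai, L\"u, Xu and Chang \cite{Zhou} located the onset of the cat regime and derived an instanton formula. The same spin model has been treated by other semiclassical methods \cite{Enz,Pudlik}, and the prefactor of spin instantons was clarified in Ref.~\cite{Garg}. Much less is known when all modes are kept. Numerical work shows that higher modes matter \cite{Sakmann}, and for a double square well the splitting has been estimated from two mean-field configurations \cite{Mahmud}.

The one-dimensional gas with contact interaction remains integrable in the presence of walls \cite{Gaudin,vDE}. Its bound states at a single attractive wall are known \cite{Kardar}, and its ground-state energy between two walls has been studied by the replica method \cite{BLD}. On a ring, the large-$N$ ground state has been related to the Douglas--Kazakov density \cite{DK,Flassig}. These works do not give a tunnel splitting.

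In this paper we use two attractive walls as a double well and keep every mode. We first identify the ground state and the first excited state for arbitrary $N$ and coupling, which gives the exact splitting, Eq.~(\ref{exact}). We then find the dividing point and the large-$N$ splitting with relative error tending to zero. This main result is Eq.~(\ref{main}), with the exponent (\ref{S}). A small asymmetry of the wells and the limit of large separation at fixed $N$ are also treated. To our knowledge these are the first explicit, asymptotically exact formulas for the cat splitting of a continuum Bose gas. The derivation uses neither the string hypothesis nor completeness of the Bethe states.

\section{Physical model and Bethe states}

In units $\hbar=2m=1$, the Hamiltonian of $N\ge2$ bosons on $[0,L]$ is
\begin{equation}
H=-\sum_j\partial_j^2-2c\sum_{i<j}\delta(x_i-x_j)-\sum_j\left[a\,\delta(x_j)+b\,\delta(x_j-L)\right],
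\label{H}
\end{equation}
with $c>0$ and $0<a\le b$. It is defined by its quadratic form on $H^1([0,L]^N)$, the end-point delta functions having full weight. Its levels $E_0\le E_1\le\cdots$ are continuous in the parameters, also at $c=0$. For $L>1/a+1/b$ a single atom has two states of negative energy, which are the ones kept in the two-mode model. We are interested in $\Delta=E_1-E_0$.

In the sector $x_1\le\cdots\le x_N$, an eigenfunction obeys the free equation with the conditions
\begin{equation}
(\partial_{j+1}-\partial_j+c)\psi|_{x_j=x_{j+1}}=0,\qquad
(\partial_1+a)\psi|_{x_1=0}=0,\qquad
(\partial_N-b)\psi|_{x_N=L}=0 .
\label{bc}
\end{equation}
The Bethe function \cite{Gaudin,vDE} is
\begin{equation}
\psi=\sum_qC(q)e^{q\cdot x},\qquad
C(q)=\prod_j\Big(1-\frac a{q_j}\Big)\prod_{j<l}\Big(1-\frac c{q_l-q_j}\Big)\Big(1-\frac c{q_l+q_j}\Big),
\label{psi}
\end{equation}
where $q$ runs over the signed permutations of $(\kappa_1,\dots,\kappa_N)$. Pair each $q$ with its reflection in a face of the sector. The first two conditions in (\ref{bc}) then hold identically, and the third holds if
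\begin{equation}
e^{2L\kappa_j}=\frac{(\kappa_j+a)(\kappa_j+b)}{(\kappa_j-a)(\kappa_j-b)}
\prod_{l\ne j}\frac{(\kappa_j+c)^2-\kappa_l^2}{(\kappa_j-c)^2-\kappa_l^2}.
\label{BAE}
\end{equation}
The energy is $-\sum_j\kappa_j^2$. We only need real roots with
\begin{equation}
\kappa_1=\xi>0,\qquad\kappa_2>b,\qquad\kappa_{j+1}-\kappa_j>c .
\label{cell}
\end{equation}
For $\xi\ne a$ the exponentials in (\ref{psi}) are distinct and have nonzero coefficients, so $\psi\not\equiv0$.

We treat $\xi$ as a parameter and solve for the other roots. Put
\[
\ell_d(y)=\ln\frac{y+d}{y-d},\qquad w_d=-\ell_d'=\frac{2d}{y^2-d^2},\qquad
\Lambda_d(y)=\int_{-d}^d\ln|y+u|\,du .
\]
The equations with $j\ge2$ read
\begin{equation}
2L\kappa_j=\ell_a(\kappa_j)+\ell_b(\kappa_j)+\sum_{l\ne j}\left[\ell_c(\kappa_j-\kappa_l)+\ell_c(\kappa_j+\kappa_l)\right].
\label{log}
\end{equation}
As in Ref.~\cite{YY}, they are the stationarity conditions of a function
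\begin{equation}
Y=\sum_{j\ge2}\left[L\kappa_j^2-\Lambda_a(\kappa_j)-\Lambda_b(\kappa_j)\right]
-\sum_{j<l}\left[\Lambda_c(\kappa_l-\kappa_j)+\Lambda_c(\kappa_l+\kappa_j)\right].
\label{Y}
\end{equation}
On the region (\ref{cell}), $Y$ is strictly convex, grows at infinity, and has inward slope $-\infty$ at the boundary. Hence (\ref{log}) has exactly one solution $\kappa_j(\xi)$, and it is smooth in all parameters.

The linearization of (\ref{log}) has off-diagonal coefficients $w_c(\kappa_j+\kappa_l)-w_c(\kappa_j-\kappa_l)<0$. Its row sums, with $l=1$ included, are positive. The discrete maximum principle therefore gives
\begin{equation}
0\le\partial_\xi\kappa_j\le1,\qquad\partial_L\kappa_j<0\qquad(j\ge2).
\label{mono}
\end{equation}
In particular ${\cal E}(\xi)=\sum_{j=1}^N\kappa_j^2$ satisfies ${\cal E}'\ge2\xi$. The remaining equation, $j=1$, is
\begin{equation}
(\xi-a)(\xi-b)=\Gamma(\xi),\qquad
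\Gamma=(\xi+a)(\xi+b)e^{-2L\xi}\prod_{l\ge2}\frac{\kappa_l^2-(\xi+c)^2}{\kappa_l^2-(\xi-c)^2},
\label{one}
\end{equation}
where each factor of the product lies in $(0,1)$. A similar pair of solutions near a double zero produces the boundary doublet of the open XXZ chain \cite{Grijalva}.

Two identities will be useful. Summing (\ref{log}) over the roots above $\kappa_m$, for $1\le m<N$, gives
\begin{equation}
\sum_{l>m}\Big[2L\kappa_l-\ell_a(\kappa_l)-\ell_b(\kappa_l)-\sum_{j\ne l}\ell_c(\kappa_l+\kappa_j)\Big]
=\sum_{j\le m<l}\ell_c(\kappa_l-\kappa_j).
\label{sum}
\end{equation}
The case $m=1$ removes all differences of roots from $\Gamma$:
\begin{equation}
\ln\Gamma=\sum_j\left\{\ln[(\kappa_j+a)(\kappa_j+b)]-2L\kappa_j\right\}
-\sum_{j\ge2}\ln[(\kappa_j-a)(\kappa_j-b)]+2\sum_{j<l}\ell_c(\kappa_j+\kappa_l).
\label{prod}
\end{equation}

\section{The two lowest levels}

In this section we show that a root of (\ref{one}) above $b$ gives $E_0$, and that any root in $(0,a)$ gives $E_1$.

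For the ground state, add the term $j=1$ to the first sum in (\ref{Y}) and minimize over $\kappa_1\ge b$ as well. This yields a solution of (\ref{BAE}) with $\xi=\xi_+>b$, smooth in $L$. All $C(q)$ are then positive. The corresponding function $\psi_0$ is positive, so it is the ground state.

The excited state needs more care, because levels of an integrable model may cross. We exclude this in two steps and then use continuity.

{\it The ground state has positive mixed derivatives.} Extend $\psi_0$ symmetrically to the cube, put $\varphi=\ln\psi_0$, and let $M_{ij}=\partial_i\partial_j\varphi$ inside each sector. We claim that
\begin{equation}
M_{ij}>0\quad\text{almost everywhere, for }i\ne j .
\label{pos}
\end{equation}
By symmetry it suffices to treat $M_{12}$. The matrix $M$ is the covariance matrix of $q$ under the positive weights $C(q)e^{q\cdot x}/\psi_0$. It is therefore positive semidefinite, and $|M_{ij}|\le\kappa_N^2$. In each sector, after relabeling the coefficients,
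\[
2\psi_0^2M_{12}=\sum_{q,q'}C(q)C(q')(q_1-q_1')(q_2-q_2')e^{(q+q')\cdot x}.
\]
Take $(q_1,q_2)=(\kappa_N,\kappa_{N-1})$, and let $q'$ be $q$ with these two entries exchanged. No other unordered pair has the same sum, so this term is not cancelled. The analytic function $M_{12}$ thus vanishes only on a null set, and it remains to prove $M_{12}\ge0$.

Differentiating $\nabla^2\varphi+|\nabla\varphi|^2=-E_0$ twice gives, in each sector,
\begin{equation}
-\nabla\cdot(\psi_0^2\nabla M_{12})=2\psi_0^2(M^2)_{12}.
\label{Meq}
\end{equation}
On the plane $x_i=x_j$ put $n=\partial_j-\partial_i$. There $n\varphi=\mp c$ on the two sides, and $\varphi$ is even under reflection in the plane. Hence $M_{12}$ is continuous, and so is $nM_{12}$ unless $\{i,j\}=\{1,2\}$.

On the plane $x_1=x_2$, approached from $x_2>x_1$, applying $n$ to the equation for $\varphi$ gives $n^3\varphi=2c\,n^2\varphi$. Therefore
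\[
nM_{12}=-\tfrac14n^3\varphi=-\tfrac c2\,n^2\varphi\le0 .
\]
On the faces where $x_1$ or $x_2$ equals $0$ or $L$, Eq.~(\ref{bc}) gives $M_{12}=0$. On the other outer faces the normal derivative of $M_{12}$ vanishes.

Multiply (\ref{Meq}) by $\chi=M_{12}^-$, where $u^-=\max(-u,0)$, and integrate by parts. The only surface term comes from $x_1=x_2$, and its sign gives $\int\psi_0^2|\nabla\chi|^2\le-2\int\psi_0^2\chi\,(M^2)_{12}$. Since $M_{1k}M_{k2}\ge-\kappa_N^2(M_{1k}^-+M_{k2}^-)$ and $M_{kk}^-=0$, the Schwarz inequality and permutation symmetry yield
\begin{equation}
\int\psi_0^2|\nabla\chi|^2\le4(N-1)\kappa_N^2\int\psi_0^2\chi^2 .
\label{chi}
\end{equation}

Now vary $L$ at fixed $N,a,b,c$. As $L\to0$, scaling gives $\kappa_N^2\le-E_0=O(1/L)$. Since $\chi=0$ at $x_1=0$ and $|\partial_1\varphi|\le\kappa_N$, we also have $\int\psi_0^2\chi^2\le L^2e^{2\kappa_NL}\int\psi_0^2|\nabla\chi|^2$. Thus $\chi=0$ for small $L$.

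The set of $L$ with $\chi=0$ is closed. It is also open, by the small-volume argument of Ref.~\cite{BN}. Indeed, at such a value $M_{12}>0$ almost everywhere, so for nearby values the volume of $\{\chi>0\}$ is arbitrarily small. The H\"older and Sobolev inequalities then contradict (\ref{chi}) unless $\chi=0$. This proves (\ref{pos}) for all $L$.

{\it The level $E_1$ is never degenerate.} We use the equation for the gradient of an eigenfunction, as in Ref.~\cite{HS}. Drop the Bose symmetry for the moment and use the scalar product with weight $\psi_0^2$. The adjoint of $\nabla$ is $\nabla^*v=-\psi_0^{-2}\nabla\cdot(\psi_0^2v)$. An eigenfunction $\psi_0f$ of energy $E$ satisfies $\nabla^*\nabla f=(E-E_0)f$ with Neumann conditions. Reflection in the faces and boundedness of $\nabla\varphi$ give $f\in H^2$.

For $H^1$ vector fields with $v_i=0$ at $x_i=0,L$, integration by parts gives
\begin{align}
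{\cal B}(v)&\equiv\int\psi_0^2\Big[(\nabla^*v)^2+\sum_{i<j}(\partial_iv_j-\partial_jv_i)^2\Big]\nonumber\\
&=\int\psi_0^2\Big[\sum_i|\nabla v_i|^2-2v\cdot Mv+2c\sum_{i<j}\delta(x_i-x_j)(v_i-v_j)^2\Big].
\end{align}
The last term comes from the singular part of the Hessian of $\varphi$. By the first line, $\nabla f$ is an eigenvector of ${\cal B}$ with eigenvalue $E-E_0$ whenever $E>E_0$.

By the second line and (\ref{pos}), replacing each $v_i$ by $|v_i|$ does not increase ${\cal B}$. The form is irreducible, since the cube is connected and all components are coupled. By the Perron--Frobenius theorem for such forms \cite{Ouhabaz}, its lowest eigenvalue is simple, with an eigenvector $v^*$ whose components are positive.

The vector $v^*$ is not orthogonal to $\nabla\sum_ix_i$. Expanding $\sum_ix_i$ in eigenfunctions $f$, we see that $v^*$ is not orthogonal to all $\nabla f$, so it is one of them. The first excited level is therefore simple, and its $f$ increases in every variable. Such an $f$ is invariant under permutations, so it is bosonic. Hence $E_0<E_1<E_2$ for all parameters.

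{\it The second Bethe state has energy $E_1$.} Fix $0<\xi<a$. By (\ref{mono}), $\Gamma$ decreases strictly with $L$, and it tends to zero as $L\to\infty$. As $L\to0$, all $\kappa_j$ with $j\ge2$ diverge. Otherwise the sum of (\ref{log}) over the bounded ones would have a vanishing left side and a right side bounded away from zero. Thus $\Gamma\to(\xi+a)(\xi+b)>(\xi-a)(\xi-b)$.

It follows that (\ref{one}) holds for exactly one $L$, which depends continuously on $(\xi,a,b,c)$. The solutions with $0<\xi<a$ therefore form one connected family. Since $E_1$ is always isolated, $-{\cal E}(\xi)=E_1$ holds on the whole family if it holds at one point.

To find such a point, take $a=b$, $L>2/a$ and $c\to0$. Let $\kappa_-<a<\kappa_+$ be the one-particle roots. The pair terms of $Y$ tend to zero locally uniformly, so $\kappa_j\to\kappa_+$ for $j\ge2$, and $\Gamma\to(\xi+a)^2e^{-2L\xi}$. The root $\kappa_-$ of the limiting equation is simple, so (\ref{one}) has a root tending to it. The energy tends to $-\kappa_-^2-(N-1)\kappa_+^2$, the nondegenerate first excited level of the ideal gas. It therefore equals $E_1$ for small $c$.

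Finally, a root $\xi_-\in(0,a)$ exists whenever $L>1/a+1/b$. In that case $\Gamma<(\xi-a)(\xi-b)$ for small $\xi$, while the inequality is reversed at $\xi=a$. Both $\xi_+$ and $\xi_-$ are unique, because ${\cal E}$ is strictly increasing. We have thus shown that, for every $N$ and $c$,
\begin{equation}
\Delta={\cal E}(\xi_+)-{\cal E}(\xi_-).
\label{exact}
\end{equation}
For smaller $L$ this remains true whenever $\xi_-$ exists.

\section{Effective classical energy}

We now let $N\to\infty$ with $a$, $L$ and $g=Nc$ fixed. Unless stated otherwise, we assume
\begin{equation}
0\le b-a\le a/N^2,\qquad|\xi-a|\le2a/N^2 .
\label{window}
\end{equation}
The limits below hold along any sequence in this window, and hence uniformly in it.

Let $\rho_N$ be the indicator function of the union of the intervals $[\kappa_j-c/2,\kappa_j+c/2]$, so that $\int\rho_N=g$. For $y\ge c$ we have $\Lambda_c(y)=2c\ln y+O(c^3/y^2)$, and $\kappa_l-\kappa_j\ge(l-j)c$. Replacing sums by integrals, we obtain for every configuration in (\ref{cell})
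\[
cY={\cal Y}[\rho_N]+o(1)\Big(1+\int y^2\rho_N\,dy\Big),
\]
with the effective classical energy
\begin{equation}
{\cal Y}[\rho]=\int\left[Ly^2-2\Lambda_a(y)\right]\rho\,dy-\iint\ln|y^2-y'^2|\,\rho(y)\rho(y')\,dy\,dy' .
\end{equation}
On densities $0\le\rho\le1$ of mass $g$ on $[a,\infty)$, this functional controls the second moment and is lower semicontinuous. It is strictly convex, being a logarithmic energy in the variable $y^2$. Let $\rho$ be its minimizer. The quantiles of $\rho$, shifted so that the first equals $\xi$, form an admissible trial configuration for $Y$. It follows that $\rho_N\to\rho$ weakly.

To find $\rho$, note that $\ell_a(y)=\int_{-a}^ady'/(y-y')$. The wells therefore act as a filled block of roots on $[-a,a]$, which suggests the Douglas--Kazakov solution \cite{DK,Flassig}. We verify it directly.

Let ${\rm K}$ and ${\rm E}$ be the complete elliptic integrals of modulus $k$. Define $k$, $\alpha$ and $\beta$ by
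\begin{equation}
(g+a)L={\rm K}\left[2{\rm E}-(1-k^2){\rm K}\right],\qquad\beta=\frac{2{\rm K}}L,\qquad\alpha=k\beta .
\label{edges}
\end{equation}
Both factors on the right of the first equation increase with $k$. Hence $\alpha>a$ precisely when $g>g_c$, where
\begin{equation}
g_c=\frac{{\rm K}\left[2{\rm E}-(1-k^2){\rm K}\right]}L-a\quad\text{evaluated at}\quad2k{\rm K}=aL .
\label{gc}
\end{equation}
For $g\ge g_c$, put $\sigma(z)=\sqrt{(z^2-\alpha^2)(z^2-\beta^2)}\sim z^2$ and
\begin{equation}
p(z)=L\int_\beta^z\frac{y^2-y_0^2}{\sigma(y)}\,dy,\qquad y_0^2=\beta^2\Big(1-\frac{\rm E}{\rm K}\Big).
\end{equation}
With this $y_0$ the integral of $p'$ over $(0,\alpha)$ vanishes, so $0<y_0<\alpha$. Legendre's relation and $\beta L=2{\rm K}$ give $p(\alpha+i0)=i\pi$. Thus $p$ is odd and analytic off $[-\beta,\beta]$. By (\ref{edges}), $p=Lz-2(g+a)/z+O(z^{-3})$.

Define $\rho=\pi^{-1}{\rm Im}\,p(y+i0)$ for $y\ge a$. Explicitly,
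\begin{equation}
\rho=1\ \text{ on }[a,\alpha],\qquad
\rho(y)=\frac L\pi\int_y^\beta\frac{u^2-y_0^2}{|\sigma(u)|}\,du\ \text{ on }[\alpha,\beta].
\label{rho}
\end{equation}
We call $[\alpha,\beta]$ the band. On it $\rho$ decreases from 1 to 0. Cauchy's formula shows that $\rho$ has mass $g$ and that
\begin{equation}
p(z)=Lz-\ell_a(z)-G(z),\qquad G(z)=\int_a^\beta\frac{2z\rho(y)}{z^2-y^2}\,dy .
\label{pG}
\end{equation}

The $y$ derivative of $\delta{\cal Y}/\delta\rho(y)$ is therefore $2P(y)$, where $P={\rm Re}\,p(y+i0)$. The function $P$ vanishes on the band and is positive above it. Below the band,
\begin{equation}
P(y)=L\int_y^\alpha\frac{u^2-y_0^2}{|\sigma(u)|}\,du=2{\rm K}\,Z\big({\rm sn}^{-1}(y/\alpha)\big)>0,
\label{P}
\end{equation}
where $Z$ is Jacobi's zeta function. Hence $\delta{\cal Y}/\delta\rho$ is constant on the band, smaller where $\rho=1$, and larger where $\rho=0$. By convexity, (\ref{rho}) is the minimizer.

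\section{Coherent quantum tunneling}

In this section we locate the roots more precisely and obtain the tunneling exponent. Let $Q(z)=\prod_j(z^2-\kappa_j^2)$, and define $G_N$ from $\rho_N$ as in (\ref{pG}). Then $e^{G_N(z)}=Q(z+c/2)/Q(z-c/2)$. Equations (\ref{log}) say that Baxter's combination \cite{Baxter}
\begin{equation}
R(z)=\Phi(z)\frac{Q(z-c)}{Q(z)}+\Phi(-z)\frac{Q(z+c)}{Q(z)},\qquad
\Phi(z)=e^{zL}\frac{(z-a)(z-b)}{z^2-a^2}\Big(1+\frac c{2z}\Big),
\label{R}
\end{equation}
has no pole at $\kappa_2,\dots,\kappa_N$.

Since $0\le\rho_N\le1$, we have $|e^{\pm G_N}|\le(1+2g/|{\rm Im}\,z|)^2$. Apply the maximum principle to $(z-x_1)^2(z-x_2)^2e^{-zL}R$ on discs with real diameter $[x_1,x_2]$. It shows that $e^{-zL}R$ is bounded for ${\rm Re}\,z\ge a+\epsilon$, uniformly in $N$, for each $\epsilon>0$. By Vitali's theorem, convergence off the real axis then extends to the axis.

Let $g>g_c$. We first show that no root stays above the band. By the preceding remark, $e^{-xL}[R(x)-2\cosh p(x)]\to0$ uniformly for $x\ge\beta$. So for some $\eta>0$ and all large $N$, $R\ge2+\eta$ on $x\ge\beta+\epsilon$. The first term $r(x)$ of (\ref{R}) obeys
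\[
r(x)=R(x)-\frac{\Phi(-x)\Phi(x+c)}{r(x+c)},\qquad\Phi(-x)\Phi(x+c)=1+O(c).
\]
The inequalities $r\ge1$ and $Q>0$ hold for very large $x$, and this recursion carries them down to $\beta+\epsilon$. Hence $\kappa_N<\beta+\epsilon$.

Next we show that the roots below the band are frozen. Multiply (\ref{sum}) by $c$ and let $\kappa_m\to x\in[a,\alpha-\epsilon]$. On the right, the pairs with $2\le l-j\le\eta N$ contribute at most $c\sum_{2\le n\le\eta N}n\,\ell_c(nc)=O(\eta)$. On the left, the logarithmic singularities at $a$ and $b$ are uniformly integrable, since $\kappa_l\ge\xi+(l-1)c$. We may therefore pass to the limit in all terms except the pair $(m,m+1)$. The principal-value integral over $[x,\beta]^2$ vanishes by antisymmetry, and we find
\[
c\,\ell_c(\kappa_{m+1}-\kappa_m)\to2\int_x^\beta P\rho\,dy=2\int_x^\alpha P\,dy>0 .
\]
Thus, for some $\epsilon'>0$,
\begin{equation}
\kappa_j=\xi+(j-1)c+O(e^{-\epsilon'N})\qquad\text{whenever }\kappa_j\le\alpha-\epsilon .
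\label{frozen}
\end{equation}

The same passage to the limit in (\ref{prod}) gives $\ln\Gamma=-2NS+o(N)$, with $gS=\int_a^\alpha P\,dy$. Put
\begin{equation}
A=\sqrt{\alpha^2-a^2},\qquad B=\sqrt{\beta^2-a^2}.
\label{AB}
\end{equation}
Integrating by parts and using $L[(\alpha^2+\beta^2)/2-y_0^2]=2(g+a)$, we obtain
\begin{equation}
S=\frac1g\left[(g+a)\ln\frac{B+A}{B-A}-\frac L2AB-aP(a)\right]>0 .
\label{S}
\end{equation}
Since $\Gamma$ is exponentially small, (\ref{one}) has one root above $b$ and one below $a$ inside the window (\ref{window}). They satisfy
\begin{equation}
\xi_\pm=\frac{a+b}2\pm\sqrt{\frac{(b-a)^2}4+\Gamma(\xi_\pm)} .
\label{xipm}
\end{equation}

We close this section by showing that $g_c$ is the true dividing point. Let $a=b$, $aL>2$ and $0<g<g_c$, and consider the ground-state roots. By the argument of Sec.~IV, their density tends to the minimizer $\rho_g$ of mass $g$.

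At $g=g_c$ we have $\alpha=a$, so $\rho_{g_c}$ minimizes ${\cal Y}$ even without the constraint $\rho\le1$. We use the comparison theorem for unconstrained equilibrium measures \cite{ST}, in the variable $y^2$. It states that lowering the mass from $g_c$ to $g$ shrinks the support, and that on the new support the density is at most $\rho_{g_c}-(g_c-g)\omega_\infty$. Here $\omega_\infty$ is the arcsine probability density of the old support. The new density is below 1, so it is $\rho_g$. It vanishes near $a$, because $\omega_\infty$ diverges there.

All Bethe equations now hold, so $T=(z^2-a^2)R$ is analytic for ${\rm Re}\,z>0$. As above, it converges near $a$. The limiting value at $a$ is $T_*=4a^2e^{G(a)-aL}>0$, with $G$ formed from $\rho_g$. The second term $\tilde r$ of $T$ obeys
\[
\tilde r(x)=T(x)-O\big((x-a)^2\big)/\tilde r(x-c).
\]
There are no roots below $a$, so for small fixed $\epsilon$ and large $N$ we have $\tilde r\ge T_*/2$ near $a-\epsilon$. The recursion carries this bound up to $a+\epsilon$, so $Q$ has no zero in between. Therefore $\xi_+\ge a+\epsilon$, and (\ref{exact}) gives
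\begin{equation}
\Delta\ge\xi_+^2-\xi_-^2\ge2a\epsilon\qquad(g<g_c).
\end{equation}
Below $g_c$ the gap thus stays open as $N\to\infty$.

\section{Fluctuations and the prefactor}

We return to $g>g_c$. To obtain the prefactor we need ${\cal E}'$ to leading order and $\ln\Gamma$ up to $o(1)$. Both follow from the analyticity of $R$. The method is modeled on the use of discrete loop equations in Ref.~\cite{BGG}.

Across the band $p$ changes sign, and across $(0,\alpha)$ it jumps by $2\pi i$. Hence $\cosh p$ and $h=\sinh p/\sigma$ are analytic for ${\rm Re}\,z>0$. On the band, end points included, $h=\sin(\pi\rho)/|\sigma|>0$.

Let $\gamma$ be a contour around the band whose image in the plane $s=z^2$ is an ellipse with foci $\alpha^2,\beta^2$. We take it so thin that $a$ lies outside and $h$ has no zero on or inside it. Choose $\epsilon$ so that $\gamma$ encloses $[\alpha-2\epsilon,\beta+2\epsilon]$. Move $\gamma$ by $O(c)$ so that it crosses the real axis midway between two points $\xi+jc$. In (\ref{R}), evaluated on $\gamma$, the frozen roots may then be placed exactly at $\xi+(j-1)c$, with an exponentially small error. We do so from now on.

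We begin with ${\cal E}'$. Differentiating (\ref{sum}) and using (\ref{mono}), we get
\[
w_c(\kappa_{m+1}-\kappa_m)\,|\partial_\xi(\kappa_{m+1}-\kappa_m)|=O(N^3).
\]
So $\partial_\xi\kappa_j-1$ is exponentially small for the frozen roots. In
\[
\partial_\xi G_N=\sum_j\partial_\xi\kappa_j\left[\frac{2z}{z^2-y^2}\right]_{y=\kappa_j-c/2}^{y=\kappa_j+c/2}
\]
the frozen terms therefore telescope. What remains is $-2z/(z^2-a^2)+o(1)$, plus a function that is analytic outside $\pm[\alpha-2\epsilon,\beta+2\epsilon]$ and locally bounded there uniformly in $N$.

Let $\dot G$ be the limit along a subsequence. On $\gamma$ we have $\partial_\xi R\to-2\dot G\sinh p$, so $\sigma\dot G$ continues analytically inside $\gamma$. Thus $\sigma\dot G/2z$ is a rational function of $s$. It vanishes at infinity, because the total mass does not depend on $\xi$. Its only pole is at $a^2$, with residue $-\sigma(a)=AB$. Hence $\dot G\sim2AB/z^3$. The coefficient of $z^{-3}$ in $G_N$ is $2c{\cal E}$ plus a constant, and we conclude that
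\begin{equation}
c\,{\cal E}'(\xi)\to AB .
\label{Eprime}
\end{equation}

Next we find the first correction to the density. Write
\[
\rho_N-\rho={\bf 1}_{[\xi-c/2,\,a]}+c\,\nu_N,\qquad D_N(z)=\int\frac{2z\,\nu_N(y)}{z^2-y^2}\,dy .
\]
The function $\nu_N$ is supported in $[\alpha-2\epsilon,\beta+2\epsilon]$ and has integral $-\frac12+O(c)$. Weak convergence gives $cD_N\to0$ near $\gamma$, together with its derivatives. Expanding (\ref{R}) on $\gamma$, we get
\begin{equation}
R=(2+cG')\cosh p-2c\sinh p\left[D_N+\frac z{z^2-a^2}-\frac1{2z}\right]+o(c)(1+|D_N|).
\end{equation}
By (\ref{pG}), $G'+p'$ is analytic inside $\gamma$. Also $p'\coth p=\sigma'/\sigma+h'/h$. Dividing by $2ch$, we obtain
\begin{equation}
\sigma\left[D_N+\frac{\sigma'}{2\sigma}+W'\right]=f_N+o(1)(1+|D_N|),\qquad
W=\frac12\ln\frac{(z^2-a^2)h}z,
\label{loop}
\end{equation}
where $f_N$ is analytic inside $\gamma$.

To solve this, put $z^2=\frac12(\alpha^2+\beta^2)-\frac14(\beta^2-\alpha^2)(\zeta+\zeta^{-1})$ with $|\zeta|\le1$. On the band $\zeta=e^{i\phi}$, and we expand $W=\sum_{n\ge0}W_n\cos n\phi$. Define $\Omega=-\sum_{n\ge1}W_n\zeta^n$. Then $\Omega+W-W_0$ is $\sigma$ times a function analytic inside $\gamma$. So $D=\Omega'-\sigma'/2\sigma$ satisfies (\ref{loop}) without the error term, for a suitable analytic right side.

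The function $X_N=\sigma(D_N-D)/2z$ is analytic in $s$ outside the ellipse and is $O(c)$ at infinity. On the ellipse it equals a function analytic inside, plus $o(1)(1+|X_N|)$. The Cauchy projection onto functions analytic outside and vanishing at infinity is bounded in $L^2$. Applying it gives $\|X_N\|_2\le o(1)(1+\|X_N\|_2)$, so $X_N\to0$. Consequently, for $f$ analytic on and inside $\gamma$,
\begin{equation}
\int f\nu_N\,dy\to\nu[f]\equiv-\tfrac14\left[f(\alpha)+f(\beta)\right]+\int f\,d\mu .
\label{nu}
\end{equation}
Here $\mu$ is the signed measure on the band, of total mass zero, with $\int\ln|z^2-y^2|\,d\mu(y)={\rm Re}\,\Omega(z)$.

We can now evaluate (\ref{prod}). For the functions in it that are regular at $a$, the midpoint rule and (\ref{nu}) give
\[
\sum_jf(\kappa_j)=\frac1c\int f\rho\,dy+\frac12f(a)+\nu[f]+o(1).
\]
For the singular sum, Stirling's formula applied to the frozen roots gives
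\[
\sum_{j\ge2}\ln(\kappa_j-a)=\frac1c\int\rho\ln(y-a)\,dy+\frac12\ln\frac{2\pi}c+\nu[\ln(y-a)]+o(1).
\]
Within the window (\ref{window}), replacing $b$ or $\xi$ by $a$ changes these sums by $O(N^{-1}\ln N)$. The pair sum is
\[
\sum_{j<l}\ell_c(\kappa_j+\kappa_l)=\frac1c\iint\frac{\rho_N(y)\rho_N(y')}{y+y'}\,dy\,dy'-\int\frac\rho{2y}\,dy+o(1).
\]
Its part quadratic in $\rho_N-\rho$ is $O(c)$, since $D_N$ is bounded in $L^2(\gamma)$. Altogether,
\begin{equation}
\frac12\ln\frac{2\pi\Gamma}c+NS\ \to\ \frac12\lim_{y\to a}\left[F(y)+\ln(y-a)\right]+\nu[F]-\int\frac\rho{2y}\,dy,
\label{const}
\end{equation}
where $F(y)=-Ly+\ell_a(y)+2\int\rho(y')\,dy'/(y+y')$.

Introduce the probability measure $d\lambda=-\rho'dy$ on the band, and put $\Xi(y)=\int\ln|y^2-y'^2|\,d\lambda(y')$. Equation (\ref{pG}) and an integration by parts give $F=\Xi-P-\ln(y^2-a^2)$. The contributions to (\ref{const}) are then
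\begin{align*}
\tfrac12\lim_{y\to a}\left[F+\ln(y-a)\right]&=\tfrac12\left[\Xi(a)-P(a)-\ln2a\right],\\
-\tfrac14\left[F(\alpha)+F(\beta)\right]&=\tfrac12\ln AB-\tfrac12\int\ln|\sigma|\,d\lambda,\\
\int F\,d\mu=-\Omega(a)+\int{\rm Re}\,\Omega\,d\lambda&=\int W\,d\omega-\int W\,d\lambda,\\
-\int\frac\rho{2y}\,dy&=\tfrac12\ln a-\tfrac12\int\ln y\,d\lambda .
\end{align*}
In the third line $\omega$ is the Poisson kernel at $\zeta(a)=(B-A)/(B+A)$, that is,
\[
d\omega=\frac{2AB\,y\,dy}{\pi(y^2-a^2)|\sigma(y)|}.
\]
Since $\int\ln\sin(\pi\rho)\,d\lambda=\int_0^1\ln\sin(\pi u)\,du=-\ln2$, we have
\[
2\int W\,d\lambda=\Xi(a)-\ln2-\int\ln(y|\sigma|)\,d\lambda .
\]
All terms containing $\lambda$ cancel, and the right side of (\ref{const}) equals $\frac12\ln AB-\frac12P(a)+\int W\,d\omega$.

By Poisson's formula, the $\omega$-averages of $\ln(y^2-a^2)$, $\ln y$ and $\ln|\sigma|$ are, respectively,
\[
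2\ln\frac{2AB}{A+B},\qquad\ln\frac{\alpha B+\beta A}{A+B},\qquad\ln\frac{AB(B-A)}{A+B}.
\]
Only one integral is left,
\begin{equation}
I=\frac{2AB}\pi\int_\alpha^\beta\frac{y\,\ln\sin\pi\rho(y)}{(y^2-a^2)\,|\sigma(y)|}\,dy,
\label{I}
\end{equation}
and we obtain, uniformly in the window,
\begin{equation}
\Gamma=\frac c{2\pi}\,\frac{4A^2B^2\,e^{I-P(a)}}{(B-A)(\alpha B+\beta A)}\,e^{-2NS}\,[1+o(1)].
\label{Gamma}
\end{equation}

We finally combine (\ref{exact}), (\ref{xipm}), (\ref{Eprime}) and (\ref{Gamma}). For symmetric wells with any $a,L>0$ and any $g>g_c$, the tunnel splitting of the Hamiltonian (\ref{H}) is $\Delta=\Delta_0[1+o(1)]$ as $N\to\infty$, with
\begin{equation}
\boxed{\ \Delta_0=\left(\frac N{2\pi g}\right)^{1/2}
\frac{4A^2B^2\,e^{[I-P(a)]/2}}{\sqrt{(B-A)(\alpha B+\beta A)}}\;e^{-NS}.\ }
\label{main}
\end{equation}
The constants are given by Eqs.~(\ref{edges}), (\ref{P}), (\ref{AB}), (\ref{S}) and (\ref{I}). For slightly different wells, $0\le b-a\le a/N^2$, the same equations give
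\begin{equation}
\Delta=\sqrt{\Delta_0^2+\left[NAB\,(b-a)/g\right]^2}\;[1+o(1)].
\label{bias}
\end{equation}
The asymmetry thus dominates tunneling once $b-a$ exceeds the exponentially small value $g\Delta_0/(NAB)$.

\section{Comparison with the two-mode model}

For $a=b$ and $aL\gg1$, the two modes are $\sqrt{2a}\,e^{-ax}$ and its mirror image. They give the spin Hamiltonian $-2tJ_x-UJ_z^2$ of Ref.~\cite{Zhou}, with $t=4a^2e^{-aL}$ and $U=2ac$. Its classical minima lie at $\sin\theta_0=2t/(UN)=4ae^{-aL}/g$.

First let $L\to\infty$ in the constants of (\ref{main}) with $\theta_0$ fixed, so that $g$ is exponentially small. Equation (\ref{edges}) gives $\alpha-a\simeq g(1-\sin\theta_0)$ and $\beta-a\simeq g(1+\sin\theta_0)$. The dividing point becomes $UN=2t$. Near the band $p'\simeq[(z-\alpha)(z-\beta)]^{-1/2}$, so that
\[
AB\simeq UN\cos\theta_0,\qquad e^{-P(a)}\to\tan\frac{\theta_0}2,\qquad e^I\to\frac{\cos\theta_0}{1+\cos\theta_0}.
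\]
Using $gS=\int_a^\alpha P\,dy$, we find
\begin{equation}
S\to\frac12\ln\frac{1+\cos\theta_0}{1-\cos\theta_0}-\cos\theta_0,\qquad
\Delta_0e^{NS}\simeq4UN\left(\frac N{2\pi}\right)^{1/2}\frac{(\cos\theta_0)^{5/2}}{1+\cos\theta_0}.
\label{two}
\end{equation}
The exponent is the instanton action of Ref.~\cite{Zhou}. The prefactor printed there is larger than that in (\ref{two}) by the factor $2[\cot(\theta_0/2)]^{1-\cos\theta_0}$. As $\theta_0\to0$, it is (\ref{two}) that matches the large-$N$ form of the perturbative splitting $2Nt^N/[(N-1)!\,U^{N-1}]$ \cite{BES}.

The situation is different if $g$ is kept fixed as $L\to\infty$. Then $\alpha,\beta\to a+g$, and (\ref{S}) gives
\begin{equation}
S=(a+g/2)L+O(1).
\end{equation}
The two-mode action is $aL+O(1)$ per particle. That model therefore overestimates the splitting by a factor $\exp\{N[gL/2+O(1)]\}$.

The same effect appears at fixed $N$ and $c$. Let $a=b$, $|\xi-a|\le\frac12\min(a,c)$ and $L\to\infty$. All terms of (\ref{sum}) are bounded, except $2L\kappa_l$ and $\ell_c(\kappa_{m+1}-\kappa_m)$. Every spacing is therefore $c+O(e^{-2aL})$, and differentiating (\ref{sum}) gives $\partial_\xi\kappa_j\to1$. By (\ref{one}), $\xi_\pm-a$ is exponentially small in $L$. We may thus put $\kappa_j=a+(j-1)c$ in (\ref{prod}), where the products telescope. Equation (\ref{exact}) then gives
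\begin{equation}
\Delta=\frac{4\Sigma\,e^{-L\Sigma}}{(N-1)!\,c^{N-1}}\prod_{j=N-1}^{2N-2}(2a+jc)\;[1+o(1)],\qquad
\Sigma=Na+\frac c2N(N-1).
\label{fixedN}
\end{equation}
The second term of $\Sigma$ is absent from the two-mode model.

Equation (\ref{fixedN}) also provides a check on Sec.~VI, since its derivation does not use (\ref{loop}). Its large-$N$ form corresponds to
\[
\Gamma e^{2NS}\simeq\frac{cg}{16\pi}\left(\frac{g+2a}{g+a}\right)^3e^{gL}.
\]
This coincides with the large-$L$ form of (\ref{Gamma}), in which $e^I\to1/2$.

\section{Conclusion}

We have obtained the tunnel splitting of an attractive Bose gas in a continuum double well with all modes retained. The first excited level is nondegenerate for all parameters. Whenever the well binds two one-particle states, the splitting is given exactly by (\ref{exact}) for every $N$. For symmetric wells of this kind and large $N$, the gap stays open below the dividing point (\ref{gc}) and follows (\ref{main}) above it. The two-mode instanton action is the weak-coupling limit of (\ref{S}). For distant wells at fixed coupling, the higher modes change the exponent itself.

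The explicit formulas rely on integrability, and hence on one dimension and on short-range wells at the ends of the segment. We have not treated the critical region $g\to g_c$, the rate at which the relative error in (\ref{main}) vanishes, or decoherence. Equations (\ref{one}) and (\ref{exact}) remain valid in the critical region and offer a starting point for its study.

\end{document}
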